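\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=25mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\TC}{\mathsf{TC}}

\title{The Word Problem of Mapping Class Groups is in NC}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mapping classes act on measured laminations by piecewise linear maps.
The shadow of a lamination along a word is the list of linear pieces that it visits while the word acts.
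We prove that, on every fixed surface of finite type, a word of length $n$ has only polynomially many shadows.
The proof relies on a relaxation algorithm for curves.
We deduce that the word problem of the mapping class group belongs to $\TC^1$, hence to $\NC^2$, and can be solved in space $O(\log^2 n)$.
The same bounds hold for finding the Nielsen--Thurston type of a mapping class.
\end{abstract}

\section{Introduction}

The word problem of a group with a finite generating family $\bX$ asks whether a word of length $n$ over $\bX$ represents the identity.
Its cost can be measured in time, in memory, or in parallel time.

A problem is considered efficiently parallelizable if it belongs to $\NC$, i.e.\ if it is solved by circuits of polynomial size and polylogarithmic depth.
We will use two finer classes.
The class $\NC^2$ allows depth $O(\log^2 n)$, with gates of bounded fan-in.
The class $\TC^k$ allows depth $O(\log^k n)$, with majority gates of unbounded fan-in.
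All circuit families are logspace uniform, and we have
\[\TC^1 \subseteq \NC^2 \subseteq \mathsf{DSPACE}(\log^2 n)\]
(see~\cite{Vollmer}).
Whether a word problem belongs to one of these classes does not depend on $\bX$.

For mapping class groups of surfaces, sequential time has been studied extensively.
Mosher~\cite{Mosher} proved that these groups are automatic, which gives a quadratic algorithm.
Dynnikov~\cite{Dynnikov} found another one, based on intersection numbers.
Bell and Schleimer~\cite{BS} recently reached time $O(n \log^3 n)$.
Their algorithm proceeds by divide and conquer, but its merging step generalizes the Euclidean algorithm, and greatest common divisors are not known to be computable in $\NC$.

Parallel algorithms are known for two large classes of groups.
Finitely generated linear groups have a word problem in logarithmic space~\cite{LZ}.
This covers braid groups~\cite{Bigelow,Krammer} and the closed surface of genus two~\cite{BB}.
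Hyperbolic groups have a word problem in $\NC^2$, by a theorem of Cai~\cite{Cai} that was sharpened by Lohrey~\cite{Lohrey}.
The parallel complexity of automatic groups in general was left open in these works.
In genus three and more, mapping class groups are not hyperbolic, and we know of no faithful linear representation.
To the best of our knowledge, it was open whether their word problem belongs to $\NC$, and even whether it can be solved in polylogarithmic space.

The geometric viewpoint offers a substitute for linearity, since mapping classes act on measured laminations by \emph{piecewise} linear maps.
For instance, flipping the diagonal $e$ of a quadrilateral with sides $a,b,c,d$ replaces the coordinate $x_e$ of a lamination by
\[\max\{x_a+x_c,\;x_b+x_d\}-x_e.\]
Once the outcomes of all the maxima are known, a word acts by a product of matrices, which is easy to compute in parallel.
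However, each outcome depends on the previous ones, and the obvious bound on the number of sequences of outcomes is $2^{O(n)}$.
Thus, Bell~\cite{Bell} placed the reducibility of mapping classes in $\mathsf{NP}$ by guessing a linear piece.
The later polynomial-time algorithms of Bell and Webb~\cite{BW} and of Margalit, Strenner, Taylor and Yurtta\c{s}~\cite{MSTY} do not enumerate the pieces.

Our approach resembles an idea of Jugé~\cite{Juge}.
He relaxes the lamination of a braid by always working at its rightmost bigon.
He then shows that a bounded amount of information about the lamination, its extended shadow, controls the steps of the resulting normal form.
Consequently, this normal form is recognized by a finite automaton.
Runs of finite automata can be computed in parallel, by composing transition tables along a balanced tree~\cite{LF}, and this method still works with polynomially many states.
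We use an analogue of shadows that applies to all words and all surfaces, at the price of containing $O(\log n)$ bits instead of $O(1)$.

We prove that the sequence of outcomes itself is such an analogue: \emph{a word of length $n$ has only $n^{O(1)}$ sequences of outcomes} (Theorem~\ref{thm:shadows}).
In particular, a mapping class of length $n$ has polynomially many linear pieces.
As in~\cite{Juge}, the proof relaxes a curve by always working at one extremity, while keeping track of boundedly many arcs.
It follows that \emph{the word problem of every mapping class group belongs to $\TC^1$} (Theorem~\ref{thm:main}).

We borrow the word ``shadow'' from~\cite{Juge}, but we use none of the theorems proved there.
Our relaxation is a form of Rauzy induction~\cite{Rauzy}, and its analysis is close to those in~\cite{AHT,EN}.
Our bound on repetitions is a variant of the Lipschitz property of annular projections~\cite{MM}.
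Closed surfaces are handled with a theorem of Birman and Series~\cite{BiS}.

Section~\ref{sec:ideas} introduces the objects and states the results, which are proved in section~\ref{sec:proofs}.
Section~\ref{sec:NT} deals with the Nielsen--Thurston classification.
Section~\ref{sec:variants} treats some related groups and indicates the limits of the method.

\section{The Word Problem is in NC: Key Ideas}
\label{sec:ideas}

We first recall standard facts about laminations and define shadows.
Then, we list the steps that lead to counting shadows.
All the new statements of this section are proved in section~\ref{sec:proofs}.

\subsection{Mapping Classes and Laminations}

Let $S$ be a closed, connected, oriented surface from which finitely many punctures (possibly none) have been removed.
We assume that $\chi(S)<0$ and that $S$ is not a thrice-punctured sphere; in the other cases the mapping class group is linear.
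Let $G$ be the group of isotopy classes of all homeomorphisms of $S$, acting on the right.
Let $\bX$ be a finite generating family of $G$, closed under inversion.
Implied constants depend only on $S$, on $\bX$, and on the auxiliary choices made below.

Curves are simple, closed, essential and non-peripheral.
Measured laminations have compact support, and $i(\cdot,\cdot)$ is the geometric intersection number.
A continuous map is \emph{piecewise linear} if its domain is a finite union of closed rational polyhedral cones, on each of which it is given by a rational matrix.
The following facts are due to Thurston (see~\cite{FM,FLP,PH}).

\begin{theorem}
\label{thm:standard}
There are curves $\alpha_1,\ldots,\alpha_r$ such that $b \mapsto (i(b,\alpha_j))_{j \leq r}$ identifies the space of measured laminations with a finite union $M \subseteq \RR^r$ of closed rational polyhedral cones.
The rational points of $M$ are the multicurves with rational weights.
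Moreover:
\begin{enumerate}
\item the group $G$ acts on $M$ by piecewise linear maps, and the kernel of this action is finite;
\item for every train track $\tau$, the cone $V(\tau)$ of non-negative weights on $\tau$ maps to $M$ by an injective piecewise linear map;
\item if $S$ has punctures, the normal coordinates relative to an ideal triangulation form a piecewise linear map on $M$.
\end{enumerate}
\end{theorem}

\subsection{Shadows}

A finite set of linear forms on $\RR^r$ divides $\RR^r$ into \emph{faces}, which are the maximal sets on which each form has a constant sign in $\{-,0,+\}$.
Faces are convex, and $m$ forms define $O(m^r)$ faces.

By Theorem~\ref{thm:standard}, we can fix a finite set $\calF$ of integer linear forms with two properties.
First, $M \setminus \{0\}$ is a union of faces, which we call \emph{cells}.
Second, each generator $s \in \bX$ acts on each cell $P$ by a rational matrix $A(s,P)$.

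\begin{definition}[Shadow]
Let $\bw = s_1 \cdots s_n$ be a word over $\bX$, and let $b \in M \setminus\{0\}$.
The \emph{shadow} of $b$ along $\bw$ is the sequence of cells $(P_0,\ldots,P_n)$ such that $b \cdot s_1 \cdots s_k \in P_k$ for all $k$.
A sequence obtained in this way is called a shadow of $\bw$.
\end{definition}

With every sequence of cells $\pi = (P_0,\ldots,P_n)$ we associate the matrices
\[A_k(\pi) = A(s_1,P_0)\,A(s_2,P_1) \cdots A(s_k,P_{k-1}) \qquad (0 \leq k \leq n)\]
and the convex set
\[R(\pi) = \{b \in \RR^r : b\,A_k(\pi) \in P_k \text{ for all } k\}.\]
By induction on $k$, the set $R(\pi)$ consists exactly of the laminations with shadow $\pi$, and $s_1 \cdots s_k$ acts on it by the matrix $A_k(\pi)$.

If $s_1 \cdots s_k$ represents $g$, the coordinates of $b \cdot g$ are the numbers $i(b,\alpha_j \cdot g^{-1})$.
Hence, in order to count shadows, we have to understand the function $i(\cdot,a)$ for a single long curve $a$.
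We measure its complexity as follows.

\begin{definition}[Branches]
A map defined on a subset of a vector space \emph{has $m$ branches} if there are $m$ linear maps such that, at every point of its domain, it agrees with at least one of them.
\end{definition}

Numbers of branches multiply under composition.
Furthermore, if a continuous map has $m$ branches on a dense subset of its domain, then it has $m$ branches on the whole domain.

\subsection{Connections and Record Words}
\label{sub:connections}

Here $S^\circ$ is a surface with at least one puncture, and $T$ is an ideal triangulation of $S^\circ$, with $|T|$ edges.
Let $\calC \subseteq \RR^T$ be the cone of non-negative vectors that satisfy the triangle inequalities in each triangle.
It contains the normal coordinates of all multicurves.
A vector $x \in \calC$ gives a non-negative weight to each corner of each triangle, so that $x_e$ is the sum of the weights of the two corners adjacent to the side $e$.

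\begin{definition}[Gates and turns]
A \emph{gate} is an edge of $T$ together with a direction for crossing it.
After crossing a gate, one leaves the next triangle either by its left side or by its right side.
These are the two \emph{turns} of the gate, and each of them leads to a new gate.

Given $x \in \calC$, we identify a gate on the edge $e$ with the interval $[0,x_e]$, ordered from left to right.
Its \emph{inner point} is the weight $c$ of the left corner of the next triangle.
The \emph{domains} of the left and right turns are $[0,c]$ and $[c,x_e]$.
If $e'$ is the edge that a turn leads to, the turn maps its domain to the new gate by the translation $q \mapsto q$ (left turn) or $q \mapsto q + x_{e'} - x_e$ (right turn).
\end{definition}

An oriented curve $a$ in normal position spells a periodic bi-infinite word of turns.
We call \emph{factors of $a$} the finite factors of this word, for either orientation of $a$.
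Following the path of a word $w$ backwards spells a word that we denote by $\overline{w}$.
A \emph{period} of $w = t_0 \cdots t_m$ is an integer $p \geq 1$ such that $t_{k+p} = t_k$ whenever $0 \leq k \leq m-p$.

\begin{definition}[Length and exponent]
The \emph{length} of $a$ is the number $N$ of its crossings with the edges of $T$.
A factor of $a$ is \emph{short} if it has at most $2N+1$ letters.
The \emph{exponent} of $a$ is the largest ratio $K = |w|/p$, where $w$ is a short factor of $a$ and $p$ is a period of $w$.
\end{definition}

\begin{definition}[Connection]
A word of turns $w = t_0 \cdots t_m$, with $m \geq 1$, is a \emph{connection} if there are a vector $x$ in the interior of $\calC$ and points $q_0,\ldots,q_m$ such that:
\begin{itemize}
\item $q_k$ belongs to the domain of $t_k$ for all $k$, and $t_k$ maps $q_k$ to $q_{k+1}$ for all $k<m$;
\item $q_0$ and $q_m$ are inner points, and the other points $q_k$ are not.
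\end{itemize}
\end{definition}

In other words, a connection is spelled by a leaf that joins two singularities of some measured foliation.
If $w$ is a connection, then so is $\overline{w}$.
Connections are responsible for all the failures of linearity.

\begin{lemma}
\label{lem:walls}
Let $a$ be a curve on $S^\circ$, and assume that $m$ of its short factors are connections.
There is a function $f_a : \calC \to \RR$, with $O((m+1)^{|T|})$ branches, such that $f_a(x) = i(b,a)$ whenever $x$ is the vector of normal coordinates of a multicurve $b$ with rational weights.
\end{lemma}

The curve $a$ has at least $N$ short factors, and $N$ will be exponential in $n$.
We must show that very few of them are connections.
To this end, we look at the positions of the strands of $a$ itself.

\begin{definition}[Record word]
Take for $x$ the normal coordinates of $a$.
Let $Z$ be the set of points with coordinates $\frac12,\frac32,\ldots$ in all the gates; they represent the crossings of $a$, each one in both directions.
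A point $z \in Z$ lies in the domain of a unique turn $t(z)$, which maps it to a point $F(z) \in Z$.
The orbits of $F$ have size $N$.

We say that $z'$ \emph{dominates} $z$ if $t(z') = t(z)$ and $z'$ is at least as close to the inner point as $z$ is.
The \emph{record word} of $z$ is
\[\rho(z) = t(z)\,t(Fz) \cdots t(F^{p-1}z),\]
where $p \geq 1$ is the least integer such that $F^p z$ dominates $z$.
Note that $p \leq N$.
\end{definition}

\begin{lemma}
\label{lem:prefix}
Every factor of $a$ that is a connection is a prefix of a power of a record word of $a$.
\end{lemma}

The relaxation algorithm enters in the next statement: it lists all record words, and it does so in few steps.

\begin{proposition}
\label{pro:records}
A curve of length $N$ and exponent $K$ has $O(K \log 2N)$ distinct record words.
\end{proposition}

Applying Lemma~\ref{lem:prefix} to both ends of a connection leaves little freedom.

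\begin{corollary}
\label{cor:connections}
Among the short factors of a curve of length $N$ and exponent $K$, only $O((K \log 2N)^3)$ are connections.
\end{corollary}

\subsection{Counting and Computing Shadows}

We now choose the triangulated surface $(S^\circ,T)$ to which section~\ref{sub:connections} is applied.

If $S$ has punctures, we take $S^\circ = S$ and any ideal triangulation $T$.
We equip $S$ with a hyperbolic metric in which the punctures are replaced by geodesic boundary components.
The edges of $T$ are drawn as geodesic arcs orthogonal to the boundary.

If $S$ is closed, we equip it with any hyperbolic metric.
By~\cite{BiS}, the union of all complete simple geodesics is nowhere dense in $S$.
We choose a point $p_0$ outside its closure, and we set $S^\circ = S \setminus \{p_0\}$.
We take for $T$ a geodesic triangulation whose only vertex is $p_0$, for instance a refinement of the Delaunay decomposition.

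In both cases, the triangles of $T$ lift to compact convex \emph{tiles} in the universal cover of $S$.
We regard a multicurve $b$ on $S$ as a multicurve on $S^\circ$ by taking its geodesic representative, which is in normal position.
Let $x(b) \in \calC$ be its normal coordinates.

\begin{lemma}
\label{lem:closed}
Passing from $S$ to $S^\circ$ preserves intersection numbers.
Moreover, the map $b \mapsto x(b)$, defined on the rational points of $M$, has $O(1)$ branches.
\end{lemma}

\begin{lemma}
\label{lem:exponent}
If $g \in G$ is a product of at most $n$ generators, with $n \geq 1$, then each curve $\alpha_j \cdot g$ has length $2^{O(n)}$ and exponent $O(n)$.
\end{lemma}

These statements lead to our main results.

\begin{theorem}
\label{thm:shadows}
There is a constant $c$ such that, for all $n \geq 2$, every word of length at most $n$ has at most $n^c$ shadows.
\end{theorem}

\begin{theorem}
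\label{thm:table}
Given a word $\bw$, the list of all its shadows $\pi$, together with the matrices $A_k(\pi)$, can be computed in $\TC^1$.
Given in addition a rational point $b \in M$ written in binary, so can the point $b \cdot \bw$.
\end{theorem}

\begin{theorem}
\label{thm:main}
The word problem of $G$ belongs to $\TC^1$.
In particular, it belongs to $\NC^2$, and it can be solved deterministically in space $O(\log^2 n)$.
\end{theorem}

\section{The Word Problem is in NC: Rigorous Proofs}
\label{sec:proofs}

\subsection{First Proofs}

We begin with the two lemmas that concern connections.

\begin{proof}[Proof of Lemma~\ref{lem:walls}]
Let $x \in \calC$.
Replace each triangle $\Delta$ of the universal cover of $S^\circ$ by a tripod, whose legs have the three corner weights as lengths.
Let $o(\Delta)$ be its center.
Each side of $\Delta$ corresponds to the union of two legs.
Gluing the tripods along their common sides yields a real tree, on which $\pi_1(S^\circ)$ acts by isometries.
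We define $f_a(x)$ as the translation length of $a$ in this tree.

If $x$ is the vector of normal coordinates of an integral multicurve $b$, this tree is dual to the lifts of $b$, and thus $f_a(x) = i(b,a)$.
The same equality follows for rational weights by homogeneity.

Let $(\Delta_k)_{k \in \mathbb{Z}}$ be the triangles crossed by a lift of $a$, let $t_k$ be the turn made in $\Delta_k$, and let $o_k = o(\Delta_k)$.
For every isometry $\gamma$ of a real tree and every point $o$, the translation length of $\gamma$ is $\max\{0,\,d(o,\gamma^2 o) - d(o,\gamma o)\}$ (see~\cite{CM}).
Hence
\begin{equation}
\label{eq:translation}
f_a(x) = \max\{0,\; d(o_0,o_{2N}) - d(o_0,o_N)\}.
\end{equation}

Let $y_k$ be the point of the common side of $\Delta_k$ and $\Delta_{k+1}$ that is closest to $o_0$.
That side is the intersection of the subtree that comes before it and of the subtree that comes after it.
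Therefore, every geodesic from $o_0$ to the latter subtree passes through $y_k$.
It follows that $y_0 = o_0$ and that, for $k \geq 1$, we have $y_k = y_{k-1}$ if $y_{k-1}$ lies in the domain of $t_k$, and $y_k = o_k$ otherwise.
Moreover,
\begin{equation}
\label{eq:distance}
d(o_0,o_\ell) = \sum_{0<k<\ell} d(y_{k-1},y_k) + d(y_{\ell-1},o_\ell).
\end{equation}
In the coordinates of the gates, this recursion involves only linear forms, minima and maxima.
Thus $f_a$ is continuous on $\calC$.

For every word of turns $w = t_j \cdots t_k$ with $j<k$, we define a linear form $\varphi_w(x)$ as follows.
Start from the inner point of the gate of $t_j$, and apply the translations of $t_j,\ldots,t_{k-1}$ without regard to their domains.
Then subtract the coordinate of the inner point of the gate of $t_k$.

Consider the non-zero forms $\varphi_w$, where $w$ is a short factor of $a$ and a connection.
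Their kernels cut the interior of $\calC$ into $O((m+1)^{|T|})$ open convex chambers.
Let $Q$ be one of them.

We call an index $k \geq 1$ a \emph{reset} unless $y_{k-1}$ lies in the domain of $t_k$ and differs from the inner point.
We also count $0$ as a reset.
At every reset we have $y_k = o_k$.
Let us prove, by induction on $k \leq 2N$, that the set of resets in $\{0,\ldots,k\}$ is the same for all $x \in Q$.

Let $j$ be the last reset before $k$, and let $w = t_j \cdots t_k$.
By induction, $w$ does not depend on $x \in Q$.
We have $y_{k-1} = o_j$, and $\varphi_w(x)$ is the signed distance between $y_{k-1}$ and $o_k$.
Its sign determines whether $k$ is a reset.
If $\varphi_w$ vanishes at some point of $Q$, then $w$ is a connection, and the definition of $Q$ forces $\varphi_w$ to vanish identically.
In all cases, $\varphi_w$ has a constant sign on $Q$, which completes the induction.

This argument also shows that each term of~\eqref{eq:distance}, for $\ell \leq 2N$, is a linear form on $Q$.
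By~\eqref{eq:translation}, the function $f_a$ has two branches on $Q$.
Since the union of the chambers is dense in $\calC$, the result follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
Let $w = t_0 \cdots t_m$ be a connection, witnessed by points $q_0,\ldots,q_m$.
Assume that $w$ is a factor of $a$, and choose $z \in Z$ such that $t(F^k z) = t_k$ for all $k \leq m$.
Up to exchanging left and right, we may assume that $t_0$ is a left turn.
Its inner point is then the right end of its domain.

Let $p = |\rho(z)|$.
If $p>m$, then $w$ is a prefix of $\rho(z)$.
Otherwise $t_p = t_0$, and it suffices to prove that $p$ is a period of $w$.

Assume that it is not, and let $k$ be the least index such that $t_{p+k} \neq t_k$.
Then $k \geq 1$ and $p<m$, so that $q_p < q_0$.
The points $q_p$ and $q_0$ undergo the same $k$ translations.
Hence $q_{p+k}$ and $q_k$ lie in the same gate, and $q_{p+k} < q_k$.
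Consequently, $t_{p+k}$ is the left turn of this gate and $t_k$ is its right turn.

Coming back to the curve $a$, this shows that $F^{p+k}z < F^k z$.
Undoing the same $k$ turns gives $F^p z < z$.
This contradicts the fact that $F^p z$ dominates $z$.
\end{proof}

\subsection{Proving Proposition~\ref{pro:records} and Corollary~\ref{cor:connections}}

\begin{proof}[Proof of Proposition~\ref{pro:records}]
There are $O(1)$ turns, so it suffices to fix a turn $t$ and to count the record words of the points of $Z_t = \{z \in Z : t(z) = t\}$.
If $t$ is a right turn, we reverse the order of every gate.
Thus, in all cases, a point $z' \in Z_t$ dominates $z \in Z_t$ if and only if $z' \geq z$.

A \emph{window} is a set $W = \{z' \in Z_t : z' \geq z\}$.
Each point of $W$ has a \emph{return word}, which lists its turns until its first return to $W$.
Return words are factors of $a$ of length at most $N$.
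The word $\rho(z)$ is the return word of $z$ for the window whose minimum is $z$.

We will maintain a partition of a shrinking window into \emph{bands}.
A band $D$ is an interval whose points have the same return word $\rho_D$, and which the first return map sends increasingly onto an interval, called the \emph{image} of $D$.

\smallskip
\emph{Initialization.}
We start with $W = Z_t$.
Two consecutive points remain consecutive under $F$ as long as they make the same turns.
Hence, two consecutive points of $Z_t$ return together, unless they first arrive on opposite sides of the inner point of some gate.
Each gate separates at most one pair in this way, since that pair is recovered by applying $F^{-1}$ until $Z_t$ is reached.
Cutting $Z_t$ between the separated pairs yields at most $B = 2|T|+1$ bands.

\smallskip
\emph{Relaxation step.}
Let $D$ be the band that contains $\min W$, and let $E$ be the band whose image contains $\min W$.
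If $D = E$, the first return map fixes every point of $D$, and we remove $D$ from $W$.

If $D \neq E$, we remove from $W$ its $\min\{|D|,|E|\}$ smallest points.
They belong both to $D$ and to the image of $E$.
Since the images of $D$ and $E$ are disjoint, they return to points that are not removed.
The points of $E$ that used to return to removed points now have the return word $\rho_E\rho_D$, and no other return word changes.
We update the bands as follows.
\begin{itemize}
\item If $|D|>|E|$, then $D$ shrinks and keeps its word, and $E$ gets the word $\rho_E\rho_D$.
We say that $D$ \emph{wins} and that $E$ \emph{loses}.
\item If $|D|<|E|$, then $E$ gives up its $|D|$ smallest points and keeps its word.
These points form a band with word $\rho_E\rho_D$, which takes over the name $D$.
We say that $E$ wins and that $D$ loses.
\item If $|D|=|E|$, then $D$ disappears and $E$ gets the word $\rho_E\rho_D$.
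\end{itemize}

In every case, each removed point returns to a point at least as large as itself.
Its record word is therefore the word $\rho_D$ from before the step.
We relax until $W$ is empty, and thus the number of record words is at most the number of steps.

\smallskip
\emph{Number of steps.}
A step without a winner destroys a band, so there are at most $B$ such steps.
In every other step, the winner keeps its word, and the word of the loser is extended by that of the winner.
Moreover, the winner keeps its role ($D$ or $E$) in the next step.

Let us call \emph{run} a maximal sequence of consecutive steps with the same winner.
If a band loses $j$ times during a run, its word ends up containing the $j$-th power of the word of the winner, whence $j \leq K$.
Therefore, a run has at most $BK$ steps.

Consider now $B+1$ runs that follow each other without interruption, with winners $D_0,\ldots,D_B$.
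For each $k<B$, the band $D_k$ loses to $D_{k+1}$ in the first step of the next run.
Let $h(D)$ be the length of the word of a band $D$ before these runs.
Two of the bands $D_k$ are equal, and so $h(D_{k+1}) \geq h(D_k)$ for some $k<B$.
Word lengths never decrease, hence the length of the word of $D_k$ at least doubles during these runs.

Each of the at most $B$ lengths can double at most $\log_2 N$ times.
Consequently, there are $O(\log 2N)$ runs, and $O(K \log 2N)$ steps.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:connections}]
Let $w$ be a short factor of $a$ that is a connection.
The word $\overline{w}$ has the same properties.
By Lemma~\ref{lem:prefix}, there are record words $\rho$ and $\rho'$ such that $w$ is a prefix of a power of $\rho$ and $\overline{w}$ is a prefix of a power of $\rho'$.
By Proposition~\ref{pro:records}, there are $O((K \log 2N)^2)$ pairs $(\rho,\rho')$.

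Let $w$ and $w'$ be two distinct such words, associated with the same pair.
Their lengths differ, say $|w|<|w'|$, and $w$ is both a prefix and a suffix of $w'$.
Hence $|w'|-|w|$ is a period of $w'$, and the definition of the exponent gives
\[|w| \leq (1-1/K)\,|w'|.\]
All these lengths lie between $2$ and $2N+1$.
Thus, each pair accounts for $O(K \log 2N)$ words.
\end{proof}

\subsection{Proving Theorem~\ref{thm:shadows}}

\begin{proof}[Proof of Lemma~\ref{lem:closed}]
If $S$ has punctures, this follows from Theorem~\ref{thm:standard}.
Assume that $S$ is closed.
Geodesic representatives are in minimal position in $S$.
Since every isotopy in $S^\circ$ is an isotopy in $S$, they are also in minimal position in $S^\circ$.
This proves the first statement.

Let $\lambda$ be a geodesic lamination on $S$.
It avoids $p_0$.
A small enough neighborhood of $\lambda$ also avoids $p_0$, and it is the tie neighborhood of a train track.
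This track carries, within that neighborhood, every geodesic lamination close enough to $\lambda$ for the Hausdorff distance~\cite[\S8.9]{Thurston}.
The space of geodesic laminations is compact for that distance~\cite{CB}.
Hence there are finitely many train tracks $\tau$ of $S$, all contained in $S^\circ$, such that every geodesic multicurve is carried inside $S^\circ$ by one of them.

For each of these tracks, we apply Theorem~\ref{thm:standard} to $S$ and to $S^\circ$.
We obtain an injective piecewise linear map $V(\tau) \to M$ and a piecewise linear map $V(\tau) \to \calC$.
If $\tau$ carries the geodesic representative of $b$ inside $S^\circ$, then $x(b)$ is obtained by applying the inverse of the first map, and then the second one.
Each of these finitely many compositions has finitely many branches.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:exponent}]
We represent each generator by a bi-Lipschitz homeomorphism of the compact hyperbolic surface.
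Then $\alpha_j \cdot g$ has hyperbolic length $2^{O(n)}$.
A geodesic segment of length $1$ meets $O(1)$ tiles, which proves the first bound.

For every non-trivial element $u \in \pi_1(S)$, let $L_u$ be its axis and let $\ell(u)$ be its translation length.
The numbers $\ell(u)$ are bounded below by a positive constant.
Let $a$ be a curve, and let $L$ be a lift of its geodesic representative.
If $L_u \neq L$, we denote by $\theta(L,u)$ the length of the orthogonal projection of $L$ to $L_u$, divided by $\ell(u)$.
Let $\Theta(a)$ be the supremum of these numbers.
The second bound results from three claims.

\smallskip
\emph{The exponent of $a$ is at most $\Theta(a)+O(1)$.}
Let $w$ be a short factor of $a$ with a period $p<|w|$, and let $m = \lfloor (|w|-1)/p \rfloor$.
Let $\Delta_0,\Delta_1,\ldots$ be the tiles that $L$ crosses while spelling $w$.
They are pairwise distinct, since they are convex.
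By periodicity, there is an element $u \in \pi_1(S)$ such that $\Delta_{kp} = u^k \Delta_0$ for all $k \leq m$, and $u$ is non-trivial.

If $L_u = L$, then $u$ is a power of $a$.
Hence $N$ divides $p$, and $|w|/p \leq 3$.
Otherwise, since $L$ meets both $\Delta_0$ and $u^m\Delta_0$, its projection to $L_u$ has length at least $m\,\ell(u) - O(1)$.
Thus $m \leq \Theta(a) + O(1)$.

\smallskip
\emph{We have $\Theta(\alpha_j) = O(1)$.}
Distinct lifts of the simple closed geodesic $\alpha_j$ are at distance at least $\delta$ from each other, for some $\delta>0$.
There is a constant $C$ such that a geodesic $L$ passes within $\delta/3$ of every point of its projection to $L_u$ that lies at distance at least $C$ from the ends of this projection.
Assume that $L$ is a lift of $\alpha_j$ whose projection is longer than $\ell(u)+2C$.
Then $L$ and $uL$ pass within $\delta/3$ of a common point.
Therefore $uL = L$, and so $L_u = L$, which is excluded.

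\smallskip
\emph{We have $\Theta(a \cdot s) \leq \Theta(a) + O(1)$ for all $s \in \bX$.}
Since $\bX$ is closed under inversion, it suffices to prove that $\Theta(a \cdot s) \geq \Theta(a) - O(1)$.
Let $h$ be a lift of our representative of $s$.
It conjugates $u$ to some element $u'$, and it maps the ends of $L$ to those of a lift $L'$ of $a \cdot s$.
By the stability of quasi-geodesics, $h$ maps the projection of $L$ to $L_u$ within distance $O(1)$ of the projection of $L'$ to $L_{u'}$.

The first projection contains two points $y$ and $u^m y$, with $m \geq \theta(L,u)-1$.
Their images $h(y)$ and $u'^m h(y)$ are at distance at least $m\,\ell(u')$ from each other.
Consequently, $\theta(L',u') \geq m - O(1)$, which proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadows}]
Let $\bw$ be a word of length at most $n$, let $g$ be represented by a prefix of $\bw$, and let $a = \alpha_j \cdot g^{-1}$.
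By Lemma~\ref{lem:exponent} and Corollary~\ref{cor:connections}, only $O(n^6)$ short factors of $a$ are connections.
By Lemmas~\ref{lem:walls} and~\ref{lem:closed}, the function $b \mapsto i(b,a) = f_a(x(b))$ has $n^{O(1)}$ branches on the rational points of $M$.
By continuity, this remains true on $M$.

This function is the $j$-th coordinate of $b \cdot g$.
Therefore, for each form $\varphi \in \calF$, the continuous function $b \mapsto \varphi(b \cdot g)$ has $n^{O(1)}$ branches.
Let $\calL$ be the set formed by the zero form and by the branches of all these functions, for all $\varphi$ and all prefixes of $\bw$.
It has $n^{O(1)}$ elements.

The forms in $\calF$ and the differences of two forms in $\calL$ define $n^{O(1)}$ faces.
The set $M \setminus\{0\}$ is a union of such faces; let $Q$ be one of them.
Two forms in $\calL$ agree either everywhere on $Q$ or nowhere on $Q$.
Since $Q$ is connected, each function $b \mapsto \varphi(b \cdot g)$ agrees on $Q$ with a single form in $\calL$.
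Since $0 \in \calL$, this form has a constant sign on $Q$.
These signs determine the cell that contains $b \cdot g$.
Hence, all the points of $Q$ have the same shadow along $\bw$.
\end{proof}

\subsection{Proving Theorems~\ref{thm:table} and~\ref{thm:main}}

Adding, multiplying and comparing binary integers, as well as counting, can be done in $\TC^0$ (see~\cite{Vollmer}).
We also need to solve convex systems in a fixed dimension.

\begin{lemma}
\label{lem:helly}
Fix a finite list of first-order formulas over the ordered field $\RR$.
Let $C_0,\ldots,C_m$ be convex subsets of $\RR^r$, each of which is defined by a formula of the list and by rational parameters written in binary.
One can decide in $\TC^0$ whether $C_0 \cap \cdots \cap C_m$ is empty.
\end{lemma}

\begin{proof}
By Helly's theorem, the intersection is non-empty if and only if every $r+1$ of the sets have a common point.
There are polynomially many such subfamilies, which we examine in parallel.
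By quantifier elimination, performed once and for all, each test is a fixed Boolean combination of sign conditions on fixed polynomials in the parameters.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
We split $\bw$ into two halves recursively, which gives a binary tree of depth $O(\log n)$.
For each node, we compute the table of the shadows of the corresponding factor, with their matrices.
By Theorem~\ref{thm:shadows}, each table fits into $n^c$ rows.
We store a product of $k$ matrices as an integer matrix over the denominator $q^k$, where $q$ is a common denominator of the matrices $A(s,P)$.
Thus, all entries have $O(n)$ bits.
The tables of single letters are constants.

Assume that the tables of two words $\bw'$ and $\bw''$ are known.
We consider in parallel all pairs $(\pi',\pi'')$ of shadows of $\bw'$ and $\bw''$ such that the last cell of $\pi'$ is the first cell of $\pi''$.
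Gluing them along this cell gives a sequence $\pi$, and every shadow of $\bw'\bw''$ is obtained exactly once in this way.
The matrices of $\pi$ are those of $\pi'$, followed by the products $A_{|\bw'|}(\pi')\,A_k(\pi'')$.

The sequence $\pi$ is a shadow if and only if $R(\pi) \neq \emptyset$, which we test with Lemma~\ref{lem:helly}.
We then number the successful pairs by counting, and we copy them into the first rows of the new table.

Each level of the tree is thus processed by a circuit of constant depth and polynomial size, and this construction is logspace uniform.
Finally, if $b \neq 0$, we select the shadow $\pi$ of $\bw$ such that $b \in R(\pi)$, and we output $b\,A_n(\pi)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A word acts trivially on $M$ if and only if it fixes each of the curves $\alpha_1,\ldots,\alpha_r$.
By Theorem~\ref{thm:table}, this can be decided in $\TC^1$.
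The kernel of the action is finite, and $G$ is residually finite (see~\cite{FM}).
Hence, there is a morphism from $G$ to a finite group that is injective on this kernel.
The word is trivial if and only if it acts trivially on $M$ and has a trivial image in that finite group.
The latter image is computed by a balanced tree of multiplications.
\end{proof}

\section{The Nielsen--Thurston Type is Computable in Parallel}
\label{sec:NT}

Theorem~\ref{thm:table} describes the whole action of a word, and not only its effect on one lamination.
This lets us search for fixed points.
The results below are parallel counterparts of the polynomial-time algorithms in~\cite{BW,MSTY}, on which they do not depend.

\begin{theorem}
Given words that represent orientation-preserving mapping classes, each of the following tasks can be performed in $\TC^1$:
\begin{enumerate}
\item deciding whether the elements of a list $\bw_1,\ldots,\bw_m$ preserve a common non-empty multicurve, where $m$ is part of the input;
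\item deciding whether $\bw$ is periodic, whether it is reducible, and whether it is pseudo-Anosov;
\item if $\bw$ is pseudo-Anosov, computing a rational $r \times r$ matrix and an index $k$ such that the stretch factor of $\bw$ is the $k$-th largest real eigenvalue of this matrix.
\end{enumerate}
\end{theorem}

\begin{proof}
For the first task, we compute the table of the word $\bw_1 \bw_1^{-1} \cdots \bw_m \bw_m^{-1}$.
For each shadow $\pi$, each word $\bw_j$ acts on $R(\pi)$ by one of the listed matrices.
Using Lemma~\ref{lem:helly}, we test whether $R(\pi)$ contains a point fixed by these $m$ matrices.
A common invariant multicurve provides such a point.
Conversely, these points form a set defined by rational linear equations and strict inequalities.
If it is non-empty, it contains a rational point, which is a common invariant multicurve.

For the second task, reducibility is the case $m=1$ of the first task.
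The orders of torsion elements of $G$ have a common multiple $e$, and periodicity is tested by applying Theorem~\ref{thm:main} to $\bw^e$.
A mapping class is pseudo-Anosov if and only if it is neither periodic nor reducible (see~\cite{FM}).

For the third task, the stretch factor is the only number $\lambda>1$ such that $b \cdot \bw = \lambda b$ for some $b \in M \setminus \{0\}$ (see~\cite{FLP}).
For each shadow $\pi$ and each $k \leq r$, consider the eigenspace of the $k$-th largest real eigenvalue of $A_n(\pi)$, provided that this eigenvalue exists and exceeds $1$.
It is a convex set, defined by a fixed first-order formula in the entries of $A_n(\pi)$.
Using Lemma~\ref{lem:helly}, we test whether it meets $R(\pi)$.
We output $A_n(\pi)$ and $k$ for the first successful pair.
\end{proof}

\section{Extending the Result to Related Groups}
\label{sec:variants}

Membership of the word problem in $\TC^1$ passes to finitely generated subgroups and to direct products.
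We review three consequences.

First, Theorem~\ref{thm:main} holds for orientable surfaces with boundary, where homeomorphisms fix the boundary pointwise.
Indeed, gluing a twice-punctured disk to each boundary component embeds their mapping class group into that of a punctured surface~\cite[Theorem~3.18]{FM}.

Second, let $S$ be closed, and let $1 \to \pi_1(S) \to E \to Q \to 1$ be an extension, where $Q$ is finitely generated.
Since $\pi_1(S)$ has a trivial center, $E$ embeds into $\mathrm{Aut}(\pi_1(S)) \times Q$.
The first factor is the extended mapping class group of $S$ minus a point~\cite[Chapter~8]{FM}.
Hence, the word problem of $E$ belongs to $\TC^1$ as soon as that of $Q$ does.
This applies to all surface-by-free and surface-by-surface groups with such a fiber.

Third, for a fixed number of strands, one can decide in $\TC^1$ whether a braid word represents a $\sigma$-positive braid, and therefore compare two braids for the Dehornoy order.
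Indeed, $\sigma$-positivity is read on the signs of the Dynnikov coordinates~\cite[Chapter~XII]{DDRW}.
These are fixed linear combinations of the normal coordinates of the image of a fixed lamination, so Theorem~\ref{thm:table} applies.

The method has two limits.
The surface must be fixed, since our exponent $c$ grows with its complexity.
Moreover, the circuits perform much more work in total than the algorithm of~\cite{BS}, so that we gain depth and space but not sequential time.

It remains open whether the word problem of mapping class groups can be solved in space $O(\log n)$, as it could if these groups were linear.
It would also be interesting to find the least possible value of $c$, and to know whether the word problem of $\mathrm{Out}(F_k)$ belongs to $\NC$.

\end{document}
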